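\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\Prob}{\operatorname{Prob}}

\title{Counting lattice quotients of the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lattice quotients of the weak order on permutations form a large family that includes the Tamari and Cambrian lattices.
We prove that the number of congruences of the weak order on $S_n$ is asymptotic to $\lambda^{2^n}$ for a constant $\lambda$.
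We also prove that the number of isomorphism classes of cover graphs of the quotients is doubly exponential, with the same constant $\lambda$.
For signed permutations, we determine the logarithm of the number of congruences asymptotically.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro sec}
Lattice congruences of the weak order on $S_n$ are encoded by sets of arcs that are closed under passing to superarcs~\cite{congruence,arcs}.
Each congruence defines a quotient lattice, and the cover graph of that lattice is the graph of a polytope called a quotientope~\cite{quotientopes}.
The permutohedron, the associahedron and the cube all arise in this way.

In this paper, we determine how many of these objects there are.
Write $C_n$ for the number of congruences of the weak order on $S_n$, and $G_n$ for the number of isomorphism classes of cover graphs of its quotients.
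We prove the following results.
\begin{itemize}
\item There is a constant $\lambda$ such that $C_n=(1+O(2^{-n^2}))\,\lambda^{2^n}$ (Theorem~\ref{main}).
\item In almost every congruence, the shortest contracted arc has length $n-t$ with $t$ of order $\log n$ (Theorem~\ref{depth} and Proposition~\ref{depth sharp}).
\item $\log G_n=2^n\log\lambda-n^{O(1)}$, and the same formula counts combinatorial types of quotientopes and isomorphism classes of quotient lattices (Theorem~\ref{main graphs} and Corollary~\ref{types}).
\item The weak order on $B_n$ has $2^{\beta 3^n+O(2^n)}$ congruences for a constant $\beta>0$ (Theorem~\ref{main B}).
\end{itemize}
The constant $\lambda$ is defined by counting up-sets in the product of two complete binary trees.
We give upper and lower bounds that converge to it, and these show that $1.288<\lambda<1.393$.

The closest earlier work is by Hoang and M\"utze~\cite{HM}.
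They count \emph{essential} congruences, meaning those that contract no atom, and show that their number lies between $2^{2^{n-2}}$ and $2^{2^n-2n}$.
For the number of non-isomorphic quotient graphs, they give the lower bound $2^n-2n+1$.
Thus the first count was known only up to a constant factor in the exponent, and the bounds on the second were exponential on one side and doubly exponential on the other.
Our results close both gaps.
They hold equally for essential congruences.

Computing $C_n$ is a problem of the same kind as Dedekind's problem of counting up-sets in the Boolean lattice, which was solved asymptotically by Korshunov~\cite{Korshunov}.
Here the answer has an unusually simple form, with no lower-order factor.
The reason is that a typical congruence contracts only arcs that are almost as long as possible.
The poset of such arcs falls apart into many identical components, and adding one point doubles the number of components.
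To count graphs, we show that a congruence of this kind can be reconstructed from its unlabeled quotient graph together with a short list of marked edges.

The paper ends with type B.
There we use the description of forcing by centrally symmetric arcs, due to Ritter~\cite{RitterThesis} and Padrol, Pilaud, and Ritter~\cite{shardpoly}, in the form given by Barnard, Reading, and Tharp~\cite{Barcs}.

\section{Preliminaries}\label{prelim sec}
In this section, we fix notation and recall the description of congruences by arcs.
Background on congruences of finite lattices can be found in~\cite{regions9}.

\subsection{The weak order and its quotients}\label{weak sec}
We write permutations of $[n]=\set{1,\ldots,n}$ in one-line notation.
The \newword{weak order} on $S_n$ compares inversion sets by containment, and it is a lattice.
Its cover graph is the graph of the permutohedron, in which an edge swaps two adjacent entries.
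The \newword{type} of an edge is $(h,I)$, where $h$ is the unordered pair of swapped entries and $I$ is the set of entries to the left of both.

A congruence $\Theta$ \newword{contracts} an edge if the endpoints of the edge are congruent.
Each $\Theta$-class is an interval, so it is connected by contracted edges.
Since an interval consists of the permutations whose inversion sets lie between two given sets, classes are \newword{convex} in the following sense:
If $\sigma$ and $\sigma'$ lie in a class, then so does every permutation that orders each pair of entries in the same way as at least one of $\sigma$ and $\sigma'$.

The \newword{quotient graph} $G(\Theta)$ is the cover graph of the lattice $S_n/\Theta$.
Its vertices are the $\Theta$-classes, and two distinct classes are adjacent if and only if some edge of the permutohedron joins them.

\subsection{Arcs}\label{arc sec}
An \newword{arc} is a triple $\alpha=(p,q,L)$ with $1\le p<q\le n$ and $L\subseteq(p,q)$, where $(p,q)$ denotes $\set{p+1,\ldots,q-1}$.
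One pictures a curve from $p$ to $q$ that has the points of $L$ on its left and the other points of $(p,q)$ on its right.
An arc $(p',q',L')$ is a \newword{subarc} of $\alpha$, and $\alpha$ is a \newword{superarc} of it, if $p\le p'<q'\le q$ and $L'=L\cap(p',q')$.
Let $\A_n$ be the poset of arcs, with subarcs below superarcs.
It has fewer than $2^n$ elements.

The \newword{arc of an edge} of type $(\set{p,q},I)$ with $p<q$ is $(p,q,I\cap(p,q))$.
The following theorem is due to Reading~\cite{congruence,arcs}.
(See \cite[Theorem~4.4, Corollary~4.5]{arcs}, and see \cite{HM,quotientopes} for formulations in terms of edges and walls.)

\begin{theorem}\label{arc thm}
Congruences of the weak order on $S_n$ are in bijection with up-sets of $\A_n$.
The congruence corresponding to an up-set $U$ contracts an edge if and only if the arc of the edge is in $U$.
\end{theorem}

We call the arcs in $U$ \newword{contracted}.
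Thus $C_n$ is the number of up-sets of $\A_n$, and a congruence is \newword{essential} if it contracts no arc with $q=p+1$.

The \newword{bidepth} of $(p,q,L)$ is $(a,b)=(p-1,n-q)$, and its \newword{depth} is $a+b$.
Arcs of depth $0$ are \newword{full}.
They are the maximal elements of $\A_n$.
We will use two immediate facts.
An arc of depth $d$ has exactly $2^d$ full superarcs, and a full arc has exactly one subarc of each bidepth $(i,j)$ with $i+j\le n-2$.

\section{Shallow congruences}\label{shallow sec}
In this section, we count exactly the congruences that contract only very long arcs, and we define $\lambda$.

\begin{definition}\label{shallow def}
Let $K\ge0$ with $2K+2\le n$.
An arc is \newword{$K$-shallow} if its bidepth $(a,b)$ has $a\le K$ and $b\le K$.
A congruence is \newword{$K$-shallow} if every arc it contracts is $K$-shallow.
Write $C_{n,K}$ for the number of $K$-shallow congruences.
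The \newword{middle points} are the elements of $M=\set{K+2,\ldots,n-K-1}$.
\end{definition}

Let $T_K$ be the poset of binary words of length at most $K$, ordered by the prefix relation.
This is a complete binary tree with $2^{K+1}-1$ elements and with its root at the bottom.
Let $Z_K$ be the number of up-sets of $T_K\times T_K$, and set $\lambda_K=Z_K^{1/4^{K+1}}$.

\begin{proposition}\label{shallow count}
The $K$-shallow arcs form an up-set of $\A_n$, isomorphic to the disjoint union of $2^{|M|}$ copies of $T_K\times T_K$.
The copies are indexed by the set $L\cap M$.
Consequently, $C_{n,K}=\lambda_K^{2^n}$.
\end{proposition}
\begin{proof}
Passing to a superarc does not increase either coordinate of the bidepth, so the $K$-shallow arcs form an up-set.
A $K$-shallow arc $(p,q,L)$ is specified by the set $L\cap M$ and two binary words.
The first word records which of $K+1,K,\ldots,p+1$ are in $L$, and the second records which of $n-K,n-K+1,\ldots,q-1$ are in $L$.
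These are arbitrary elements of $T_K$.
One $K$-shallow arc is a subarc of another if and only if the two have the same set $L\cap M$ and each word of the first is a prefix of the corresponding word of the second.
Since $|M|=n-2K-2$, we obtain $C_{n,K}=Z_K^{2^{n-2K-2}}=\lambda_K^{2^n}$.
\end{proof}

\begin{proposition}\label{lambda prop}
The sequence $\lambda_K$ is weakly increasing and has a finite limit $\lambda$.
For every $K$,
\[Z_K^{1/(2^{K+1})^2}\le\lambda\le Z_K^{1/(2^{K+1}-1)^2}.\]
\end{proposition}
\begin{proof}
For large $n$ we have $C_{n,K}\le C_{n,K+1}$, so $\lambda_K\le\lambda_{K+1}$.
Suppose $K'+1$ is a multiple of $K+1$.
Then $T_{K'}$ is partitioned into copies of $T_K$, rooted at the words whose length is a multiple of $K+1$.
An up-set of $T_{K'}\times T_{K'}$ is determined by its restrictions to the resulting copies of $T_K\times T_K$, so $Z_{K'}\le Z_K^{(|T_{K'}|/|T_K|)^2}$.
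Since $|T_{K'}|<2^{K'+1}$, it follows that $\lambda_{K'}\le Z_K^{1/|T_K|^2}$.
\end{proof}

\begin{proposition}\label{numbers}
$Z_0=2$, $Z_1=48$, and $Z_2=10\,944\,660$.
Thus $1.288<\lambda<1.393$.
\end{proposition}
\begin{proof}
Up-sets of $T_K\times T_K$ are the same as order-preserving maps from $T_K$ to the poset of up-sets of $T_K$ under containment.
The value of $Z_0$ is clear.

The tree $T_1$ has five up-sets: the empty set, two singletons, the set of both leaves, and $T_1$.
For such an up-set $U$, let $g(U)$ be the number of up-sets containing $U$, and let $g_r(U)=\sum_{U'\supseteq U}g(U')^r$.
For up-sets of sizes $0$, $1$, $2$, and $3$, the triple $(g_0,g_1,g_2)$ equals $(5,14,48)$, $(3,6,14)$, $(2,3,5)$, and $(1,1,1)$ respectively.
In particular, $Z_1=\sum_Ug(U)^2=48$.

An up-set of $T_2$ is either $T_2$ itself or a pair $(U,V)$ of up-sets of $T_1$.
The pair $(U,V)$ is contained in $g(U)g(V)+1$ up-sets.
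Therefore the number of order-preserving maps from $T_1$ to up-sets of $T_2$ whose values all contain $(U,V)$ is
\[t(U,V)=1+g_2(U)g_2(V)+2g_1(U)g_1(V)+g_0(U)g_0(V).\]
The values of $t$, indexed by the sizes of $U$ and $V$, are as follows.
\[\begin{array}{c|rrrr}
&0&1&2&3\\\hline
0&2722&856&335&82\\
1&856&278&113&30\\
2&335&113&48&14\\
3&82&30&14&5
\end{array}\]
Splitting according to the image of the root of $T_2$, and remembering that size $1$ occurs twice, we obtain $Z_2=1+\sum_{U,V}t(U,V)^2=10\,944\,660$.
The bounds on $\lambda$ are the case $K=2$ of Proposition~\ref{lambda prop}.
\end{proof}

The lower bound $2^{2^{n-2}}$ of~\cite{HM} equals $C_{n,0}$.

\section{Random congruences}\label{random sec}
In this section, we show that almost all congruences are shallow, and we deduce the asymptotic formula for $C_n$.
The \newword{depth} of a congruence is the largest depth of an arc that it contracts (or $0$ if it contracts none).
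Throughout, we write
\[k=k(n)=\lceil\log_2n\rceil+3,\qquad\text{so that}\qquad 8n\le2^k<16n.\]

\begin{theorem}\label{depth}
At most $2^{-n^2}C_n$ congruences of the weak order on $S_n$ have depth greater than $14k$.
\end{theorem}

The proof has two steps.
We first rule out contracted arcs that are far from both $1$ and $n$.
With these gone, each full arc has few possible patterns of contracted subarcs, and this lets us rule out the remaining deep arcs.

\begin{proposition}\label{two sided}
At most $2^{-20n^2}C_n$ up-sets of $\A_n$ contain an arc of bidepth $(a,b)$ with $a\ge k$ and $b\ge k$.
\end{proposition}
\begin{proof}
Such an up-set contains an arc of bidepth exactly $(k,k)$.
Fix an arc $\alpha$ of this bidepth.
Let $F$ be the set of its $4^k$ full superarcs, let $D$ be the set of subarcs of elements of $F$, and let $D'$ be the set of arcs in $D$ that are not superarcs of $\alpha$.

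We bound $|D'|$ by considering the arcs in $D$ of each bidepth $(i,j)$.
If $i\le k$ and $j\le k$, then these are all superarcs of $\alpha$.
If $i>k$ and $j\le k$, then there are at most $2^{k-j}$ of them, because the only points whose side is not prescribed by $\alpha$ are among $n-k,\ldots,n-j-1$.
The case $i\le k<j$ is symmetric.
If $i>k$ and $j>k$, then there is at most one.
Hence
\[|D'|\le2\cdot n\cdot2^{k+1}+n^2\le\tfrac12\,4^k+\tfrac1{64}\,4^k<\tfrac23\,4^k.\]

Let $N$ be the number of up-sets disjoint from $D$.
Since $D$ is a down-set, $U\setminus D$ is such an up-set for every up-set $U$.
If $\alpha\in U$, then $U$ is determined by $U\setminus D$ and $U\cap D'$.
Thus at most $N2^{|D'|}$ up-sets contain $\alpha$.
On the other hand, adding any subset of $F$ to an up-set disjoint from $D$ gives an up-set, so $C_n\ge N2^{4^k}$.
The proportion of up-sets containing $\alpha$ is therefore at most $2^{-4^k/3}\le2^{-21n^2}$.
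There are fewer than $2^n$ choices for $\alpha$.
\end{proof}

For $d\ge0$, let $P_d$ be the set of arcs whose bidepth $(a,b)$ satisfies $\min(a,b)<k$ and $a+b\le d$.
This is an up-set of $\A_n$, so every up-set of $P_d$ is an up-set of $\A_n$.

\begin{proposition}\label{one sided}
Suppose $d>14k$ and $\alpha\in P_d$ has depth $d$.
A uniformly random up-set $U$ of $P_d$ contains $\alpha$ with probability at most $e^{-64n^2}$.
\end{proposition}
\begin{proof}
Let $\gamma$ be a full arc and let $D_\gamma$ be the set of its subarcs in $P_d$.
These are distinguished by their bidepths, and the bidepths of the arcs in $U\cap D_\gamma$ form a down-set of $\mathbb N^2$.
That down-set lies in the union of the rectangle $\set{0,\ldots,k-1}\times\set{0,\ldots,d}$ and its transpose.
Thus $U\cap D_\gamma$ takes at most $\sigma=\binom{d+k+1}{k}^2$ values.

Condition on $U\setminus D_\gamma$.
The values of $U\cap D_\gamma$ that remain possible are equally likely.
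One of them is the empty set, because $U\setminus D_\gamma$ is itself an up-set.
Therefore
\[\Prob(\gamma\in U\mid U\setminus D_\gamma)\le1-1/\sigma.\]
No other full arc lies in $D_\gamma$.
We may thus apply this inequality successively to the $2^d$ full superarcs of $\alpha$, and conclude that
\[\Prob(\alpha\in U)\le(1-1/\sigma)^{2^d}\le\exp(-2^d/\sigma).\]

By the binomial theorem, $\binom{d+k+1}{k}7^{-k}\le(8/7)^{d+k+1}$.
Since $(8/7)^2<2^{2/5}$, this gives $\sigma\le2^{6k+2(d+1)/5}$.
For $d\ge14k+1$, it follows that $2^d/\sigma\ge2^{2k}\ge64n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{depth}]
Consider a congruence of depth $d>14k$ that is not counted in Proposition~\ref{two sided}.
Its contracted arcs form an up-set of $P_d$ containing an arc of depth $d$.
There are fewer than $2^n$ choices for that arc, and the arc determines $d$.
Since $P_d$ has at most $C_n$ up-sets, Proposition~\ref{one sided} shows that there are at most $2^ne^{-64n^2}C_n$ such congruences.
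Finally, $2^{-20n^2}+2^ne^{-64n^2}\le2^{-n^2}$.
\end{proof}

A congruence of depth at most $K$ is $K$-shallow.
Thus Theorem~\ref{depth} and Proposition~\ref{shallow count} imply that
\begin{equation}\label{sandwich}
(1-2^{-n^2})\,C_n\le\lambda_K^{2^n}\le C_n\qquad\text{whenever }14k(n)\le K\le(n-2)/2.
\end{equation}
We now prove the main result.
The final summation is the standard way of treating a sequence that is nearly squared at each step, as in Aho and Sloane~\cite{AhoSloane}.

\begin{theorem}\label{main}
The number of congruences of the weak order on $S_n$ is
\[C_n=\bigl(1+O(2^{-n^2})\bigr)\,\lambda^{2^n}.\]
The same formula holds for the number of essential congruences.
\end{theorem}
\begin{proof}
Set $K=14k(n+1)$.
For large $n$, \eqref{sandwich} applies with this value of $K$ to both $n$ and $n+1$.
Therefore $\ep_n=\log C_{n+1}-2\log C_n$ is $O(2^{-n^2})$.
Also, $\log C_n=2^n\log\lambda_K+o(1)$, and $K$ tends to infinity with $n$, so $2^{-n}\log C_n$ tends to $\log\lambda$.
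Telescoping gives
\[\log\lambda=2^{-n}\log C_n+\sum_{m\ge n}2^{-m-1}\ep_m.\]
Multiplying by $2^n$, we obtain $\log C_n=2^n\log\lambda+O(2^{-n^2})$.
When $M$ is nonempty, every $K$-shallow congruence is essential, so the second assertion follows from \eqref{sandwich}.
\end{proof}

\begin{remark}\label{numerics}
The numbers of essential congruences for $n=4,5,6$ are $47$, $3322$, and $11\,396\,000$~\cite{HM}.
Their $2^n$th roots are approximately $1.2720$, $1.2884$, and $1.2890$.
This suggests that $\lambda$ is close to $1.289$, but we have proved only the bounds in Propositions~\ref{lambda prop} and~\ref{numbers}.
\end{remark}

The logarithmic bound in Theorem~\ref{depth} has the correct order.

\begin{proposition}\label{depth sharp}
All but $o(C_n)$ congruences have depth at least $\lfloor\log_2n\rfloor-2$.
\end{proposition}
\begin{proof}
By \eqref{sandwich}, it is enough to consider a uniformly random $K$-shallow congruence with $K=14k$.
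Its up-set is chosen independently in each of the $2^{n-O(\log n)}$ components of Proposition~\ref{shallow count}.
Let $d=\lfloor\log_2n\rfloor-2$ and choose an arc of bidepth $(d,0)$ in each component.
This arc has $2^{d+1}-1<n/2$ superarcs, including itself.
Adjoining them to an up-set is a map with fibers of size at most $2^{n/2}$, so the arc is contracted with probability at least $2^{-n/2}$.
The probability that none of the chosen arcs is contracted is at most $\exp(-2^{n/2-O(\log n)})$.
\end{proof}

\section{Quotient graphs}\label{graph sec}
We now count quotient graphs up to isomorphism.
We will prove the following theorem.

\begin{theorem}\label{main graphs}
The number $G_n$ of isomorphism classes of quotient graphs of the weak order on $S_n$ satisfies
\[\frac{\lambda^{2^n}}{2^{n^{O(1)}}}\le G_n\le\frac{\lambda^{2^n}}{(n-O(\log n))!}.\]
The same bounds hold if only essential congruences are considered.
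\end{theorem}

The cover graph of a quotient is determined by the isomorphism class of the quotient lattice, and also by the combinatorial type of its quotientope.
So both of these objects are counted by numbers between $G_n$ and $C_n$, and we have the following consequence.

\begin{corollary}\label{types}
The number of isomorphism classes of lattice quotients of the weak order on $S_n$ is $\lambda^{2^n}2^{-n^{O(1)}}$.
So is the number of combinatorial types of their quotientopes.
\end{corollary}

\subsection{Labels on edges}\label{label sec}
Fix $K$ such that the set $M$ of middle points is nonempty, and let $Y=[n]\setminus M$, so that $|Y|=2K+2$.
Let $\Theta$ be a $K$-shallow congruence.
A pair $h$ of elements of $[n]$ is \newword{intact} if it meets $M$.
Every contracted edge swaps two elements of $Y$, so all permutations in a $\Theta$-class order each intact pair in the same way.
In particular, for $m\in M$, they have the same set of entries to the left of $m$.

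We give an edge of $G(\Theta)$ the \newword{label} $h$ if $h$ is an intact pair that is ordered differently by the two ends of the edge.
An edge of the permutohedron that swaps an intact pair $h$ gives an edge of $G(\Theta)$ whose only label is $h$.
Edges that swap two elements of $Y$ are either contracted or give unlabeled edges.
These labels play the role of Djokovi\'c's edge classes in a partial cube~\cite{Djokovic}, although $G(\Theta)$ need not be bipartite.

\begin{proposition}\label{labels}
Let $h$ be an intact pair.
\begin{enumerate}[\qquad\rm(i)]
\item\label{even} Every cycle of $G(\Theta)$ has an even number of edges labeled $h$.
\item\label{matching} No two distinct edges labeled $h$ share a vertex.
\end{enumerate}
\end{proposition}
\begin{proof}
The edges labeled $h$ form a cut, so \eqref{even} holds.

For \eqref{matching}, suppose $\pi$ and $\sigma$ lie in one class and the two elements of $h$ are adjacent in both.
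They appear in the same order, and one of them is in $M$, so the same set of entries precedes $h$ in $\pi$ and in $\sigma$.
Thus there is a shortest path from $\pi$ to $\sigma$ that only rearranges the entries before $h$ and the entries after $h$.
By convexity, every edge of this path is contracted.
Swapping $h$ in each permutation on the path gives a second path whose edges have the same types, and so are also contracted.
Hence swapping $h$ in $\pi$ and in $\sigma$ leads to the same class.
\end{proof}

\subsection{Reconstruction}\label{recon sec}
For each intact pair $h$ and each $I\subseteq Y\setminus h$, fix one edge of the permutohedron of type $(h,I)$, independently of $\Theta$.
We call these the \newword{base edges}.
There are at most $n^24^{K+1}$ of them.

\begin{proposition}\label{rigid}
Suppose $\Theta$ and $\Theta'$ are $K$-shallow and $\phi:G(\Theta)\to G(\Theta')$ is a graph isomorphism.
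Suppose $\phi$ takes the class of the identity to the class of the identity, and takes the image in $G(\Theta)$ of each base edge to the image in $G(\Theta')$ of the same base edge.
Then $\Theta=\Theta'$.
\end{proposition}
\begin{proof}
Call an edge of the permutohedron that swaps an intact pair $h$ \newword{good} if $\phi$ takes its image in $G(\Theta)$ to an edge labeled $h$.
The base edges are good by hypothesis.

\medskip
\noindent
\textbf{Step 1.} \emph{If one edge of type $(h,I)$ is good, then every edge of that type is good.}

Any two edges of type $(h,I)$ are related by a sequence of swaps of adjacent entries outside $h$.
Consider two edges that are related by one such swap.
They are opposite sides of a square whose other two sides have the same type as each other.
If those other sides are contracted by $\Theta$, then our two edges have the same image in $G(\Theta)$.
Otherwise, the square maps to a $4$-cycle of $G(\Theta)$, which $\phi$ takes to a $4$-cycle of $G(\Theta')$.
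If one edge of a $4$-cycle is labeled $h$, then Proposition~\ref{labels} forces the opposite edge to be labeled $h$.

\medskip
\noindent
\textbf{Step 2.} \emph{Every edge that swaps an intact pair is good.}

We consider an edge of type $(\set{a,b},J)$ and argue by induction on $|J\cap M|$.
If $J\cap M$ is empty, then Step~1 applies to a base edge.
Otherwise, choose $c\in J\cap M$ and let $I=J\setminus\set{c}$.
At least two of $a,b,c$ are in $M$, so all three pairs among them are intact.
Fix an ordering of $I$, follow it by the six orderings of $a,b,c$, and end with a fixed ordering of the remaining entries.
The resulting hexagon maps to a $6$-cycle of $G(\Theta)$.
Its edges, in cyclic order, have types
\begin{gather*}
(\set{a,b},I),\quad(\set{a,c},I\cup\set{b}),\quad(\set{b,c},I),\\
(\set{a,b},I\cup\set{c}),\quad(\set{a,c},I),\quad(\set{b,c},I\cup\set{a}).
\end{gather*}
The first, third, and fifth edges are good by induction.
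Now apply $\phi$.
By Proposition~\ref{labels}\eqref{even}, the other three edges of the image carry the labels $\set{a,b}$, $\set{a,c}$, and $\set{b,c}$ in some order.
The fourth edge meets edges labeled $\set{b,c}$ and $\set{a,c}$, so by Proposition~\ref{labels}\eqref{matching} its label is $\set{a,b}$.
Thus the fourth edge is good, and by Step~1 so is every edge of type $(\set{a,b},J)$.

The same argument applies to $\phi^{-1}$, so $\phi$ takes the edges labeled $h$ exactly onto the edges labeled $h$.
Following a path from the class of the identity, we see that every class $v$ orders each intact pair in the same way as $\phi(v)$.

\medskip
\noindent
\textbf{Step 3.} \emph{Every arc contracted by $\Theta$ is contracted by $\Theta'$.}

Let $\alpha=(p,q,L)$ be contracted by $\Theta$, and choose $m\in M$.
Suppose first that $m\notin L$.
Take a permutation that lists $L$, then $p,q,m$, and then the remaining entries, and let $v$ be its $\Theta$-class.
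Since $\alpha$ is contracted, $v$ also contains the permutation with $p$ and $q$ swapped.
So $v$ is incident to an edge labeled $\set{q,m}$ and to an edge labeled $\set{p,m}$.

By Step~2, the same is true of $\phi(v)$, and the set of entries to the left of $m$ in $\phi(v)$ is $L\cup\set{p,q}$.
Thus $\phi(v)$ contains a permutation $\sigma$ with $q$ immediately before $m$ and a permutation $\sigma'$ with $p$ immediately before $m$.
Starting from $\sigma$, move $p$ to the right one step at a time until it passes $q$.
Each step reverses a pair on which $\sigma$ and $\sigma'$ disagree, so by convexity we never leave $\phi(v)$.
The last step is an edge of type $(\set{p,q},L)$, whose arc is $\alpha$.
Therefore $\Theta'$ contracts $\alpha$.

If $m\in L$, start instead from a permutation that lists $L\setminus\set{m}$ and then $m,p,q$.
Now $\phi(v)$ contains a permutation with $q$ immediately after $m$ and one with $p$ immediately after $m$.
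In the former, move $p$ to the left until it passes $q$.
Again we stay in $\phi(v)$, and the last step has type $(\set{p,q},L)$.

\medskip
Exchanging the roles of $\Theta$ and $\Theta'$, we see that they contract the same arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main graphs}]
Let $K=14k$ and let $n$ be large enough that $M$ is nonempty.
Then every $K$-shallow congruence is essential.

For the lower bound, fix a quotient graph $\Gamma$.
It has at most $n!$ vertices and at most $n\cdot n!$ edges.
For each $K$-shallow $\Theta$ with $G(\Theta)\cong\Gamma$, choose an isomorphism to $\Gamma$, and record where it sends the class of the identity and each base edge.
By Proposition~\ref{rigid}, distinct congruences give distinct records.
So there are at most
\[(n\cdot n!)^{1+n^24^{K+1}}\]
such congruences.
Since $4^K<(16n)^{28}$, this number is $2^{n^{O(1)}}$.
The lower bound now follows from \eqref{sandwich} and Theorem~\ref{main}.

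For the upper bound, let $r=|M|=n-O(\log n)$.
A permutation $g$ of $M$ acts on $K$-shallow arcs by $(p,q,L)\mapsto(p,q,gL)$.
This action permutes the components in Proposition~\ref{shallow count}, so it acts on $K$-shallow congruences.
Renaming entries by $g$ is an automorphism of the graph of the permutohedron that takes the edges contracted by $\Theta$ onto the edges contracted by $g\Theta$.
Thus $G(\Theta)\cong G(g\Theta)$.

By Proposition~\ref{shallow count}, the orbits of this action are the orbits of colorings of the $2^r$ subsets of $M$ with $Z_K$ colors.
A non-identity permutation of $M$ moves at least half of these subsets, so it has at most $\frac34\,2^r$ cycles on them.
By Burnside's lemma, there are at most $C_{n,K}/r!+C_{n,K}^{3/4}$ orbits.
Adding in the congruences that are not $K$-shallow, we obtain
\[G_n\le C_n/r!+C_n^{3/4}+2^{-n^2}C_n=(1+o(1))\,\lambda^{2^n}/r!.\]
For large $n$, this is at most $\lambda^{2^n}/(r-1)!$.
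\end{proof}

\begin{remark}
Theorem~\ref{main graphs} does not give an asymptotic formula for $G_n$ itself.
It places $\log(C_n/G_n)$ between $(1-o(1))\,n\log n$ and a polynomial in $n$, and we have not determined its exact order.
\end{remark}

\section{Congruences of type B}\label{B sec}
In this section, we count congruences of the weak order on the group $B_n$ of signed permutations.
We begin by recalling the part of the centrally symmetric model that we need.

Arcs are now drawn on the points $-n,\ldots,-1,1,\ldots,n$, and a half turn takes an arc $\alpha$ to an arc $-\alpha$.
Join-irreducible elements of $B_n$ correspond to objects of three kinds.
There are $2^n-1$ symmetric arcs.
There are $2^n-n-1$ pairs $\set{\alpha,-\alpha}$ in which $\alpha$ joins two positive points.
The remaining objects are the \newword{overlapping pairs}, which are noncrossing pairs $\set{\alpha,-\alpha}$ in which each arc joins a negative point to a positive point.

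We represent an overlapping pair by whichever of its arcs lies on the right.
An arc $(-p,q,L)$ with $p,q\in[n]$ is such a representative if and only if $p\ne q$ and the following conditions hold.
\begin{itemize}
\item For $1\le i<\min(p,q)$, at least one of $i$ and $-i$ is in $L$.
\item If $p<q$ then $p\in L$, and if $q<p$ then $-q\in L$.
\end{itemize}
Let $O_n$ be the set of these arcs, ordered by the ordinary subarc relation.
The following theorem is contained in \cite[Theorem~4.9, Corollary~4.10]{Barcs}.
See also \cite[Proposition~4.2.42]{RitterThesis} and \cite[Theorem~114]{shardpoly}.

\begin{theorem}\label{B arcs}
Congruences of the weak order on $B_n$ are in bijection with the up-sets of a partial order on the objects of the three kinds above.
The overlapping pairs form an up-set of this partial order, and that up-set is isomorphic to $O_n$.
\end{theorem}

Write $X_n$ for the number of up-sets of $O_n$.

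\begin{proposition}\label{B step}
$X_n^3\le X_{n+1}\le2^{2^{n+1}}X_n^3$.
\end{proposition}
\begin{proof}
The arcs $(-p,q,L)$ in $O_{n+1}$ with $p\ge2$ and $q\ge2$ form an up-set.
They fall into three classes, according to whether $L\cap\set{-1,1}$ is $\set{1}$, $\set{-1}$, or $\set{-1,1}$.
Arcs in different classes are incomparable.
Deleting the points $\pm1$ and renumbering gives an isomorphism from each class to $O_n$.
This proves the first inequality.
The other arcs of $O_{n+1}$ have $\min(p,q)=1$, and there are $2\sum_{j=2}^{n+1}2^{j-2}<2^{n+1}$ of them.
This proves the second.
\end{proof}

\begin{theorem}\label{main B}
The limit $\beta=\lim_{n\to\infty}3^{-n}\log_2X_n$ exists and is positive.
For every $n$, the number $C^B_n$ of congruences of the weak order on $B_n$ satisfies
\[\bigl|\log_2C_n^B-\beta\,3^n\bigr|\le2^{n+1}.\]
\end{theorem}
\begin{proof}
Let $\beta_n=3^{-n}\log_2X_n$.
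Proposition~\ref{B step} says that $0\le\beta_{n+1}-\beta_n\le(2/3)^{n+1}$.
Thus $\beta$ exists, and $0\le\beta-\beta_n\le2\,(2/3)^n$.
The poset $O_2$ is a two-element antichain, so $\beta\ge\beta_2=2/9$.
Fewer than $2^{n+1}$ objects are not overlapping pairs, so Theorem~\ref{B arcs} gives $X_n\le C_n^B\le2^{2^{n+1}}X_n$.
Combining these estimates yields
\[\beta\,3^n-2^{n+1}\le\log_2C_n^B\le\beta\,3^n+2^{n+1}.\qedhere\]
\end{proof}

\end{document}
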